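\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{thmnn}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem*{rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\lk}{\operatorname{lk}}

\title{Alexander Duality for Gropes via Flat Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Grope Duality theorem of Krushkal and Teichner. The dual Gropes are built by one induction inside a $3$--manifold. To show that their class cannot be raised we construct a flat connection, using Poincar\'e duality and $H^2(S^4)=0$ in place of Dwyer's theorem and Milnor groups.

We also show that this second assertion must be read as a statement about the dual basis. For arbitrary generators it fails in every class $k\geq 8$.
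\end{abstract}

\section{Introduction}

For a finite $2$--complex $X\subset S^4$, Alexander duality says that linking numbers identify $H_2(S^4\sm X)$ with $\operatorname{Hom}(H_1(X),\Z)$. A basis of loops in $X$ thus has a dual basis of surfaces in the complement. Homology does not tell how nearly spherical these surfaces can be made while they stay apart from each other.

Krushkal and Teichner \cite{KT} studied this question for \emph{gropes}. These are $2$--complexes stacked up from surfaces, and the higher their \emph{class}, the more they resemble spheres. The \emph{tips} of a grope form the standard basis of its first homology, and a \emph{Grope} is an untwisted $4$--dimensional thickening, see Section~\ref{facts}. Our purpose is a simpler proof of their theorem.

\begin{thm}[Grope Duality]\label{duality}
Let $X\subset S^4$ be a nonempty disjoint union of closed embedded Gropes of class $k\geq2$, and let $r$ be the rank of $H_1(X)$.
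\begin{enumerate}
\item[\rm(i)] The basis of $H_2(S^4\sm X)$ dual to the tips of $X$ is represented by $r$ disjointly embedded closed Gropes of class $k$.
\item[\rm(ii)] This basis is not represented by disjoint maps of closed gropes of class $k+1$.
\item[\rm(iii)] No generating set of $H_2(S^4\sm X)$ is represented by disjointly embedded closed Gropes of class $k+1$, nor, if $k\leq3$, by disjoint maps of closed gropes of class $k+1$.
\end{enumerate}
\end{thm}

In \cite[Theorem 1]{KT}, assertion (ii) is worded for an arbitrary set of $r$ generators. We do not prove that wording, because it is false.

\begin{thm}\label{example}
For every $k\geq8$ there is a closed Grope $X\subset S^4$ of class $k$ such that some basis of $H_2(S^4\sm X)$ is represented by disjoint maps of closed gropes of class $k+1$.
\end{thm}

The argument in \cite{KT} identifies the Milnor group defined by the tips with the one defined by the meridians of the $r$ gropes. A Milnor group depends on its generators, so this step presupposes the dual basis, and (ii) is the statement which the argument supports. For a closed grope in $S^3\subset S^4$, Corollary~\ref{obstruction} and Lemma~\ref{converse} decide the question for every basis. The application to Grope concordance in \cite{KT} uses only (i) and is unaffected.

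The main simplification is in (ii). The original proof improves the given maps by pushing down and twisting, and repeats the construction of (i) for the resulting immersed gropes. It then appeals to Dwyer's theorem \cite{Dwyer}, to an argument on Milnor groups from \cite{FT} and to the Magnus expansion. None of these steps is needed here. We write down a connection on $S^4$ whose curvature is concentrated near the given gropes. Its holonomy is a unipotent representation of $\pi_1(X)$ that violates the one relation of this group. In the simplest case $X$ is a torus, and its two basic circles would be sent to noncommuting elements of the Heisenberg group.

The Gropes in (i) are those found in \cite{KT}. We build them from the bottom stage upward, in the $3$--manifold $\partial X$. One induction then gives both the gropes and their class, without any trees, and a collar of $\partial X$ provides disjointness and framings. The proof of Theorem~\ref{duality} occupies Sections~\ref{facts}--\ref{dualitysection}. Section~\ref{basissection} is needed only for Theorem~\ref{example}.

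\medskip\noindent
\emph{Acknowledgements:} Our connection is a defining system for a Massey product. The link between such systems and unipotent representations is due to Dwyer \cite{Dwyer}, and their use for classical links goes back to Massey \cite{Massey}, see also Hain \cite{Hain}. For a torus and two spheres, Avvakumov, Mabillard, Skopenkov and Wagner \cite[Lemma 2.4]{AMSW} gave an elementary proof of (ii) by triple intersections. The construction in (i) has its roots in \cite{FT} and was extended to Whitney towers in \cite{ST}. Freedman and Krushkal \cite{FK} exploited the fact that a change of basis can make a link homotopically trivial. The identities behind Theorem~\ref{example}, and the argument modulo $3$ in (iii), are close to the classical calculations in $2$--Engel groups which they recall.

\section{Preliminaries on gropes and their leading terms}\label{facts}

We follow the terminology of \cite{FT,KT}.

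\begin{defi}
A \emph{grope} of class $1$ is a circle, which is both its \emph{bottom} and its only \emph{tip}. Any other grope $G$ starts from a compact connected oriented surface $\Sigma$ of positive genus with one boundary circle $\gamma$, the bottom of $G$. To each curve $c$ of a standard symplectic basis $\{\alpha_j,\beta_j\}$ of $\Sigma$ one attaches a grope $G_c$ along its bottom. Write $|c|$ for the class of $G_c$. The \emph{class} of $G$ is $\min_j(|\alpha_j|+|\beta_j|)$, and its tips are those of the $G_c$. A \emph{closed} grope is the union of a grope and a disk along $\gamma$. It carries the fundamental class of its bottom surface.
\end{defi}

Working upward from the bottom, one sees that $G$ collapses to a graph and that $\pi_1(G)$ is the free group $F$ on the tips. So a closed grope is homotopy equivalent to a wedge of circles with one $2$--cell attached along $\gamma$. If $G$ has class $k$, then $\gamma=\prod[\alpha_j,\beta_j]$ lies, by induction, in the term $F^k$ of the lower central series.

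A \emph{Grope} is the product of an interval with a regular neighborhood of a grope embedded in an oriented $3$--manifold. Gropes attached to $\alpha_j$ and $\beta_j$ must leave $\Sigma$ on opposite sides, so this thickening depends only on the grope and may be described as follows. In $\Sigma\times S^1\subset\Sigma\times D^2$ consider the disjoint solid tori
\begin{align*}
\nu_{\alpha_j}&=(\text{thin annulus around }\alpha_j)\times(\text{short arc around }1),\\
\nu_{\beta_j}&=(\text{thin annulus around }\beta_j)\times(\text{short arc around }{-1}).
\end{align*}
Unless $c$ is a tip, glue the thickening of $G_c$ to $\nu_c$ along $(\text{bottom of }G_c)\times D^2$, matching the product framings. For a closed Grope, add $(\text{disk})\times D^2$. We use the same letter for a Grope and its core.

The \emph{leading term} of a grope of class $k$ is a Lie polynomial in its tips, regarded as noncommuting variables. It is defined by $w(t)=t$ for a circle $t$, and by
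\[
w(G)=\sum_{|\alpha_j|+|\beta_j|=k}[w(G_{\alpha_j}),w(G_{\beta_j})],
\]
where $[a,b]=ab-ba$. It is homogeneous of degree $k$. Call a monomial \emph{non-repeating} if its letters are distinct.

\begin{lem}\label{leading}
The polynomial $w=w(G)$ is nonzero and its monomials are non-repeating. Let $J$ be a nilpotent ideal in a ring and $\rho\colon F\to1+J$ a homomorphism with $\rho(t)\equiv1+\tau_t \bmod J^2$ for each tip $t$. Then $\rho(\gamma)\equiv1+w(\tau)\bmod J^{k+1}$.
\end{lem}

\begin{proof}
Use induction on the number of stages. Different $G_c$ have disjoint sets of tips, so nothing repeats or cancels in $w$. For $a\in J^p$ and $b\in J^q$, the group commutator of $1+a$ and $1+b$ is $1+ab-ba$ modulo $J^{p+q+1}$. Base points do not matter, since conjugation preserves $1+a$ modulo $J^{p+1}$.
\end{proof}

For a closed grope $X\subset S^4$ with leading term $w$ and classes $z_1,\dots,z_s\in H_2(S^4\sm X)$, let $w_z\in\Z\langle x_1,\dots,x_s\rangle$ be the result of substituting
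\[
t\longmapsto\sum_i\lk(t,z_i)\,x_i
\]
for each tip $t$ in $w$.

\section{The Flat Connection Lemma}\label{flatsection}

We use Poincar\'e duality in the following standard form \cite{Bredon}. If $V$ is a flat real vector bundle over an oriented $4$--manifold $N$ without boundary, then the cohomology $H^2_c(N;V)$ of compactly supported $V$--valued forms is isomorphic to $H_2(N;V)$, naturally in $V$.

\begin{lem}\label{lifting}
Let $N$ be an open regular neighborhood of the image of a general position map of a closed grope of class $k+1$ into $S^4$. Let $V=V_1\supset\dots\supset V_{k+1}=0$ be flat bundles over $N$ such that each $V_s/V_{s+1}$ has trivial holonomy, and let $Z\subset V$ be a flat subbundle. Then every closed, compactly supported $2$--form with values in $V/Z$ lifts to such a form with values in $V$.
\end{lem}

\begin{proof}
The map has only finitely many double points, and up to homotopy each of them adds a circle. So $N$ is homotopy equivalent to a wedge of circles, with free fundamental group $F$, and one $2$--cell attached along some $\gamma\in F^{k+1}$.

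Let $I\subset\Z F$ be the augmentation ideal. The cellular boundary of the $2$--cell is given by the Fox derivatives of $\gamma$, which lie in $I^k$ because $\gamma-1\in I^{k+1}$ \cite{Fox}. The filtration shows that $I^k$ annihilates the fiber of $V$. Hence every cellular $2$--chain with coefficients in $V$ is a cycle, and $H_2(N;V)\to H_2(N;V/Z)$ is onto.

By Poincar\'e duality the given form lifts up to the differential of a compactly supported $1$--form. Lift this $1$--form arbitrarily and use its differential as a correction.
\end{proof}

\begin{lem}[Flat Connection Lemma]\label{flat}
Let $G_1,\dots,G_k$ be disjoint maps of closed gropes of class $k+1$ into the complement of a finite connected complex $X\subset S^4$. Then there is a homomorphism $\rho$ from $\pi_1(X)$ to the unipotent upper triangular real matrices, indexed by $0,\dots,k$, such that $\rho(t)_{i-1,i}=\lk(t,G_i)$ for all loops $t$.
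\end{lem}

\begin{proof}
Put the $G_i$ in general position and choose open regular neighborhoods $N_i$, disjoint from each other and from $X$. We shall find $1$--forms $A_{ab}$ on $S^4$, for $0\leq a<b\leq k$, such that
\begin{equation}\label{support}
\Omega_{ab}=dA_{ab}+\sum_{a<c<b}A_{ac}\wedge A_{cb}
\quad\text{has support in }N_{a+1}\cup\dots\cup N_b.
\end{equation}
In matrix notation, $\Omega=dA+A\wedge A$ is the curvature of a strictly upper triangular connection $A$, so it satisfies the Bianchi identity
\begin{equation}\label{bianchi}
d\Omega+A\wedge\Omega-\Omega\wedge A=0.
\end{equation}

We use induction on $b-a$. Let $\Omega_{i-1,i}$ be a closed form with compact support in $N_i$ which is Poincar\'e dual to $G_i$. Since $H^2(S^4)=0$, it has a primitive $A_{i-1,i}$. By Stokes' theorem, $\int_tA_{i-1,i}=\lk(t,G_i)$ for loops $t$ outside $N_i$.

Now let $b-a\geq2$ and restrict all matrices to the rows and columns $a,\dots,b$. Only the corner entries $A_{ab}$ and $\Omega_{ab}$ are missing, and we choose $\Omega_{ab}$ first. The corner entry of \eqref{bianchi} does not involve $A_{ab}$. Since $d(A\wedge A)=\Omega\wedge A-A\wedge\Omega$, it says precisely that
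\[
\Omega_{ab}-\sum_{a<c<b}A_{ac}\wedge A_{cb}
\]
is closed. Any primitive of this form will then serve as $A_{ab}$. The known terms of the corner equation are supported in $N_{a+1}\cup\dots\cup N_b$. So it suffices to solve it for $\Omega_{ab}$ with compact support in each of these $N_i$ separately.

On $N_i$, split the indices into those less than $i$ and the rest. By \eqref{support},
\[
A=\begin{pmatrix}A'&*\\0&A''\end{pmatrix},\qquad
\Omega=\begin{pmatrix}0&\Phi\\0&0\end{pmatrix}.
\]
Thus $A'$ and $A''$ are flat on $N_i$. They define a flat connection $\nabla v=dv+A'v-vA''$ on the bundle $V$ of upper right blocks, and \eqref{bianchi} becomes $\nabla\Phi=0$. Let $V_s$ be spanned by the positions $(p,q)$ with $q-p\geq s$. Then $\nabla-d$ maps $V_s$ to $V_{s+1}$, so this is a filtration as in Lemma~\ref{lifting}. The corner is the flat line $Z=V_{b-a}$.

The known entries of $\Phi$ make up a compactly supported form with values in $V/Z$. It is closed, because these entries satisfy the Bianchi identity. Lemma~\ref{lifting} supplies the corner entry, and the induction is complete.

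By \eqref{support}, $A$ is flat near $X$. Its holonomy, obtained by solving $dP=PA$ along loops, is a unipotent representation $\rho$ with $\rho(t)_{i-1,i}=\int_tA_{i-1,i}$.
\end{proof}

\begin{cor}\label{obstruction}
Let $X\subset S^4$ be a closed grope of class $k$. If $z_1,\dots,z_s\in H_2(S^4\sm X)$ are represented by disjoint maps of closed gropes of class $k+1$, then $w_z$ has no non-repeating monomial.
\end{cor}

\begin{proof}
After renumbering, it suffices to consider the coefficient of $x_1\cdots x_k$. Apply Lemma~\ref{flat} to the first $k$ gropes. Let $e_i$ be the matrix unit in position $(i-1,i)$, and $J$ the ideal of strictly upper triangular matrices among the upper triangular ones. As $J^{k+1}=0$, Lemma~\ref{leading} gives
\[
\rho(\gamma)=1+w_z(e_1,\dots,e_k,0,\dots,0).
\]
But $\gamma$ bounds a disk in $X$, so $\rho(\gamma)=1$. The only nonzero product of $k$ of the $e_i$ is $e_1\cdots e_k$, so the coefficient vanishes.
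\end{proof}

\section{Grope Duality}\label{dualitysection}

\begin{proof}[Proof of Theorem~\ref{duality}]
We may assume that $X$ is connected: the construction for (i) stays near one component, and (ii) and (iii) will follow from the linking numbers with any one component.

\medskip\noindent
(i) Let $M$ be the boundary of the Grope $X$. Let $c$ range over $\gamma$ and all basis curves of all stages, and let $X_c$ be the grope with bottom $c$, of class $|c|$. In particular $|\gamma|=k$. Let $E_c$ be the part of $M$ lying in the thickening of $X_c$, or the solid torus $\nu_c$ if $c$ is a tip. The boundary of $E_c$ is a torus with a longitude parallel to $c$ and a meridian $m_c$.

If $c$ is not a tip and $\Sigma$ is the bottom surface of $X_c$, then $E_c$ is $\Sigma\times S^1$ with each $\nu_{c'}$ replaced by $E_{c'}$, and $m_c$ is a fiber over $\partial\Sigma$. Moreover, the longitude bounds a copy of $X_c$ in $E_c$, namely $X_c\times\{1\}$ in the description of the thickening as a product with $[0,1]$.

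\medskip\noindent
\emph{Claim.} Each $m_c$ bounds an embedded grope $D_c\subset M$ of class at least $k+1-|c|$ which meets $E_c$ only in $m_c$.

\medskip
For $c=\gamma$ take the circle $m_\gamma$ itself. Suppose that $D_c$ is given, and let $\alpha,\beta$ be a dual pair of curves in the bottom surface $\Sigma$ of $X_c$. By symmetry it is enough to construct $D_\beta$. Let $\alpha'\subset\Sigma$ be parallel to $\alpha$, just outside the thin annulus around it. The torus $T=\alpha'\times S^1$ meets $\nu_\beta$ in a meridian disk and misses the other solid tori. Removing this disk gives the bottom surface of $D_\beta$. Its basis curves are $\alpha'\times\{1\}$ and a fiber $\{p\}\times S^1$, and we attach gropes to them as follows.
\begin{itemize}
\item A narrow annulus in $\Sigma\times\{1\}$ joins $\alpha'\times\{1\}$ to the longitude of $E_\alpha$. Attach this annulus together with the copy of $X_\alpha$ in $E_\alpha$.
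\item Choose an arc $\delta$ in $\Sigma$ from $p$ to $\partial\Sigma$ which leaves $\alpha'$ on the side away from $\alpha$, does not return to it, and misses the thin annuli. It exists since the basis curves do not separate $\Sigma$. Attach $\delta\times S^1$ together with $D_c$.
\end{itemize}
If $X_\alpha$ or $D_c$ is a circle, omit that attachment. The two annuli leave $T$ on opposite sides, the copy of $X_\alpha$ lies in $E_\alpha$, and $D_c$ lies outside $E_c$. So $D_\beta$ is embedded and meets $E_\beta$ only in $m_\beta$. Since $|\alpha|+|\beta|\geq|c|$, its class is at least
\[
|\alpha|+k+1-|c|\;\geq\;k+1-|\beta|.
\]
This proves the Claim.

If $\beta$ is a tip, put the meridian disk back. The result is a closed grope in $M$ of class at least $k$, with bottom surface $T$. Deleting a top stage lowers the class by at most one, so we can make the class exactly $k$. The solid torus $\alpha'\times D^2$ bounded by $T$ meets $\beta$ transversely in one point and misses all other tips. Thus, suitably oriented, these $r$ gropes represent the dual basis.

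Finally, push the $r$ gropes to distinct levels of an exterior collar $M\times(0,1)$. Thicken each in its level and cross with a short interval. This gives disjointly embedded Gropes.

\medskip\noindent
(ii) For the dual basis, $w_z$ is just $w$ with its variables renamed. It has a non-repeating monomial by Lemma~\ref{leading}, and Corollary~\ref{obstruction} applies.

\medskip\noindent
(iii) If $z_1,\dots,z_s$ generate, the substitution defining $w_z$ is a split injection $H_1(X)\to\Z^s$. Hence $w_z$ contains some monomial $x_{i_1}\cdots x_{i_k}$. An embedded Grope, being a product with an interval, contains any number of disjoint parallel copies of its core. Corollary~\ref{obstruction}, applied to disjoint copies representing $z_{i_1},\dots,z_{i_k}$, rules out embedded Gropes of class $k+1$.

For maps we must see that $w_z$ has a non-repeating monomial when $k\leq3$. For $k=2$ this holds because $w_z$ is nonzero and antisymmetric. For $k=3$, the rule $[[a,b],c]\mapsto a\wedge b\wedge c$ respects the Jacobi identity modulo $3$. So it defines a natural map from Lie polynomials of degree $3$ to the third exterior power modulo $3$. This map is nonzero on $w$, hence on $w_z$, and it kills every bracket with a repeated letter.
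\end{proof}

\section{Change of Basis}\label{basissection}

We first prove a converse to Corollary~\ref{obstruction}, and then find a basis to which it applies. We need three standard facts. A loop in the $k$-th lower central subgroup bounds a map of a grope of class $k$ \cite[2.1]{FT}. A finger move of a surface through itself imposes a relation $[m,m^g]=1$ on the fundamental group of its complement, where $m$ is a meridian and $g$ can be prescribed \cite[1.5]{FQ}. The third fact is the following.

\begin{thmnn}[Milnor \cite{Milnor}]
Let $\pi$ be the group of an oriented link $(l_0,\dots,l_s)$ in $S^3$, and $F$ the free group on meridians $m_0,\dots,m_s$. If all longitudes $\lambda_j$ lie in $\pi^n$, then $F/F^{n+1}\cong\pi/\pi^{n+1}$. Let $\mu(i_1\dots i_nj)$ be the coefficient of $x_{i_1}\cdots x_{i_n}$ in the expansion of $\lambda_j$ under $m_i\mapsto1+x_i$. This integer is invariant under cyclic permutations of its $n+1$ indices.
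\end{thmnn}

Recall also that this expansion identifies $F^n/F^{n+1}$ with the Lie polynomials of degree $n$, taking iterated commutators to brackets. The finger moves below are used as in the proof of the Grope Lemma in \cite{KT}.

\begin{lem}\label{converse}
Let $X\subset S^3\subset S^4$ be a closed grope of class $k$ and $z_1,\dots,z_s\in H_2(S^4\sm X)$. If $w_z$ has no non-repeating monomial, then the $z_i$ are represented by disjoint maps of closed gropes of class $k+1$.
\end{lem}

\begin{proof}
Write $X=X'\cup\Delta$, where $\Delta$ is the closing disk, and put $l_0=\partial\Delta$. Since $X'$ collapses to a graph, its regular neighborhood in $S^3$ is a handlebody. By passing the components of a distant unlink across the handles, we get an unlink $(l_1,\dots,l_s)$ in $S^3\sm X'$ with $\lk(t,l_i)=\lk(t,z_i)$ for all tips $t$. Also $\lk(t,l_0)=0$, since $t$ can be pushed off the bottom surface. Let $\pi$ be the group of $(l_0,\dots,l_s)$.

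\medskip\noindent
\emph{Step 1: The longitudes.} Suppose all longitudes lie in $\pi^n$, where $1\leq n\leq k$. An invariant $\mu$ of length $n+1$ without the index $0$ is an invariant of the unlink, so it vanishes. Any other is, by cyclic symmetry, a coefficient in the degree $n$ term of $\lambda_0$. As $\lambda_0$ bounds $X'$, Lemma~\ref{leading} shows that this term is $0$ for $n<k$ and $w_z$ for $n=k$. By induction all longitudes lie in $\pi^k$, and every nonzero invariant of length $k+1$ repeats one of the indices $1,\dots,s$.

Let $i\geq1$. Each monomial of degree $k$ in $\lambda_i$ therefore contains $x_i$, or contains some $x_j$ with $j\geq1$ twice. Lie polynomials are graded by the number of occurrences of each letter. So modulo $\pi^{k+1}$, $\lambda_i$ is a product of iterated commutators of meridians with the same property. All of these die if we kill $m_1,\dots,m_i$ and make the normal closure of $m_j$ abelian for each $j>i$. Only finitely many relations $[m_j,m_j^g]=1$ are needed for this.

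\medskip\noindent
\emph{Step 2: The gropes.} Write $S^4=B^4\cup(S^3\times[0,s+1])\cup B^4$ and isotope $X$ to
\[
(X'\times\{0\})\cup(l_0\times[0,s+1])\cup(\Delta\times\{s+1\}).
\]
For $i=1,\dots,s$, let $G_i$ begin with the annulus $l_i\times[0,i]$, and cap off the unlink at level $0$ by disjoint disks in the lower ball.

The slab $S^3\times[i,i+1]$ is crossed by $l_0\times[i,i+1]$ and by the annuli of the $G_j$ with $j>i$. Impose the relations of Step 1 by finger moves of these $G_j$ through themselves inside the slab, leaving $X$ untouched. Then $l_i\times\{i\}$ lies in the $(k+1)$-st lower central subgroup of the complement of these annuli in the slab. So it bounds a map of a grope of class $k+1$ in $S^3\times[i,i+1)$ which misses them. This completes $G_i$.

The $G_i$ are disjoint from each other and from $X$. Each meets $S^3\times\{0\}$ transversely in $l_i$, so with the appropriate orientation $\lk(t,G_i)=\lk(t,l_i)$. Thus $G_i$ represents $z_i$.
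\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Let $X\subset S^3$ be the closed grope with all stages of genus one, tips $t_1,\dots,t_k$, and leading term
\[
w=[\dots[[u,v],t_8],\dots,t_k],\qquad u=[[t_1,t_2],t_3],\qquad v=[[[t_4,t_5],t_6],t_7].
\]
Choose $z_1,\dots,z_k$ so that the substitution is
\begin{align*}
t_1&=x_1-x_3, & t_4&=x_4+x_5+x_6, & t_7&=x_4+x_5+x_6+x_7+x_8,\\
t_2&=x_2-x_3, & t_5&=x_7-x_6, & t_8&=x_1+x_4,\\
t_3&=x_1+x_2+x_3+x_8, & t_6&=x_4-x_5, & t_j&=x_j\quad(j>8).
\end{align*}
The relations $t_1=\dots=t_7=0$ give $x_1=x_2=x_3$, $x_4=x_5$, $x_6=x_7=-2x_4$ and $x_8=-3x_1=2x_4$. Adding $t_8=0$ forces $x_1=x_4=0$. So the substitution has trivial cokernel over $\Z$, and the $z_i$ form a basis.

Let $\equiv$ denote equality modulo the ideal spanned by monomials with a repeated letter. We have $[t_1,t_2]=[x_1,x_2]+[x_2,x_3]+[x_3,x_1]$, so by the Jacobi identity
\[
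[[t_1,t_2],\,x_1+x_2+x_3]\equiv0 .
\]
Next put $P=[x_4,x_5]$ and $Q=[x_6,x_7]$. Then $[t_4,t_5]=[x_4+x_5,t_5]+Q$, and the Jacobi identity gives
\begin{align*}
[[t_4,t_5],t_6]&\equiv[[x_5,t_5],x_4]-[[x_4,t_5],x_5]+[Q,t_6]\\
&=[P,x_6-x_7]+[Q,x_4-x_5].
\end{align*}
Since $[[P,x_6],x_7]-[[P,x_7],x_6]=[P,Q]$, and similarly for $Q$, it follows that
\[
[[[t_4,t_5],t_6],\,x_4+x_5+x_6+x_7]\equiv[P,Q]+[Q,P]=0 .
\]
Hence $u\equiv[[t_1,t_2],x_8]$ and $v\equiv[[[t_4,t_5],t_6],x_8]$. Every monomial in these two expressions contains $x_8$, so $[u,v]\equiv0$ and $w_z\equiv0$. Now apply Lemma~\ref{converse}.
\end{proof}

\begin{rem}
By Theorems~\ref{duality} and~\ref{example}, the least class in which (ii) can fail for another basis lies between $4$ and $8$. We have not determined it.
\end{rem}

\end{document}
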